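\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\RP}{\mathbb{RP}}
\title[Eigenvalues on projective spaces of large dimension]{Isoperimetric
inequalities for Laplace eigenvalues on real projective spaces of large
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the supremum of the $k$-th non-zero Laplace eigenvalue over
metrics on $\RP^n$ that are conformal to the standard metric and have the
same volume. For $n=2$ it is given by a projective plane with $k-1$ round
spheres attached, and for $k=2$ the same answer was conjectured in every
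dimension. We disprove this conjecture for all $n\geqslant40.$ We also find
the correct value asymptotically: for each fixed $k$ the supremum equals
$2n+2+4(k-1)n^{-2}+o(n^{-2})$ as $n\to\infty.$
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension
$n\geqslant2.$ We list the eigenvalues of its Laplace-Beltrami operator with
multiplicities,
$$
0=\lambda_0(g)<\lambda_1(g)\leqslant\lambda_2(g)\leqslant\dots
$$
If $n\geqslant3,$ fixing the volume does not bound
them~\cite{ColboisDodziuk}. Korevaar proved in 1993 that fixing also the
conformal class does~\cite{Korevaar}. The isoperimetric problem then asks for
the value of
$$
\Lambda_k(M)=\sup\{\lambda_k(g)\,|\,g\in[g_0],\ \Vol(g)=\Vol(g_0)\}.
$$
On $\mathbb{S}^n$ and $\RP^n$ we always take for $g_0$ the metric of
curvature~$1.$

For the first eigenvalue the standard metrics are maximal,
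$$
\Lambda_1(\mathbb{S}^n)=n,\qquad\Lambda_1(\RP^n)=2n+2.
$$
This was shown by Hersch~\cite{Hersch} in 1970 for $\mathbb{S}^2,$ by Li and
Yau~\cite{LiYau} in 1982 for $\RP^2,$ and by El Soufi and
Ilias~\cite{ElSoufiIlias1986} in 1986 in all dimensions.

One can pass from $\lambda_k$ to $\lambda_{k+1}$ by attaching a round sphere,
called a bubble. In this way Colbois and El Soufi obtained in 2003 a general
inequality~\cite[Theorem~B]{ColboisElSoufi}, which for $\RP^n$ reads
\begin{equation}\label{gap}
\Lambda_{k+1}(\RP^n)^{n/2}\geqslant\Lambda_k(\RP^n)^{n/2}+2n^{n/2}.
\end{equation}
In particular, $\Lambda_k(\RP^n)\geqslant\beta_k(n),$ where
$$
\beta_k(n)=\left((2n+2)^{n/2}+2(k-1)n^{n/2}\right)^{2/n}
$$
is the value for a standard projective space with $k-1$ bubbles.

Bubbles turned out to be optimal in many cases. Nadirashvili proved this in
2002 for $\lambda_2$ on $\mathbb{S}^2$~\cite{Nadirashvili}, and Karpukhin,
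Nadirashvili, Penskoi and Polterovich extended the result to all
$k$~\cite{KNPP}. After the papers~\cite{GNP,Petrides}, Kim proved in 2022 that
$\Lambda_2(\mathbb{S}^n)=2^{2/n}n$ for every $n$~\cite{KimSphere}, which is
the value for two equal spheres. A recent preprint of
Pigazzini~\cite{Pigazzini} gives an answer of the same kind for $\lambda_2$ on
the two-dimensional torus.

On the projective plane, Nadirashvili and Penskoi proved in 2016 in the
paper~\cite{NP} that $\Lambda_2(\RP^2)=\beta_2(2)=10,$ that is, $20\pi$ for
unit area. Karpukhin then showed that $\Lambda_k(\RP^2)=\beta_k(2)$ for all
$k$~\cite{Karpukhin}. The first of these theorems was expected to hold in
every dimension.

\begin{Conjecture}[see Kim~\cite{KimProjective}]\label{conj}
For every $n\geqslant3$ one has $\Lambda_2(\RP^n)=\beta_2(n).$
\end{Conjecture}

The best upper bound known to us is
$\Lambda_2(\RP^n)\leqslant2^{2/n}(2n+2),$ proved by Kim~\cite{KimProjective}
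and generalized by Eddaoudi and Girouard~\cite{EG}. For large $n$ the known
estimates therefore place $\Lambda_2(\RP^n)-(2n+2)$ between a quantity of
order $2^{-n/2}$ and $4\log2+o(1).$

We prove that Conjecture~\ref{conj} is false, and we determine this
difference asymptotically.

\begin{Theorem}\label{main1}
If $n\geqslant40,$ then $\Lambda_k(\RP^n)>\beta_k(n)$ for every
$k\geqslant2.$
\end{Theorem}

\begin{Theorem}\label{main2}
For every fixed $k\geqslant2,$
$$
\Lambda_k(\RP^n)=2n+2+\frac{4(k-1)}{n^2}+o\left(\frac1{n^2}\right)
\quad\mbox{as }n\to\infty.
$$
\end{Theorem}

\begin{Remark}
For $k=2$ the counterexample is an explicit real analytic metric of
revolution, see Proposition~\ref{explicit}. The number $40$ is not meant to be
optimal. We do not decide Conjecture~\ref{conj} for $3\leqslant n\leqslant39.$
\end{Remark}

\begin{Remark}
As on the projective plane, each new eigenvalue adds the same amount to the
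supremum, here up to $o(n^{-2}).$ This amount is exponentially larger than
the contribution of a bubble. It comes from a small smooth deformation of the
standard metric.
\end{Remark}

Our argument has some resemblance to that of the paper~\cite{NP}. There the bubble
is compared with what an immersion into a sphere by eigenfunctions can give,
and the immersion is controlled by sorting the eigenfunctions according to
their order of vanishing at a point. We sort the first eigenfunctions of
$\RP^n$ by their vanishing at $k-1$ points. We give up those that do not vanish there
and raise the eigenvalues of all the others. For the opposite inequality we
show that bubbles carry almost no volume, and we use a deformed Veronese
immersion with $k-1$ coordinates removed. We also rely on the classical first
variation of a multiple eigenvalue (see~\cite{ElSoufiIlias2008}), on Hersch's
center of mass argument, and on Korevaar's idea of producing test functions
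with disjoint supports.

Section~\ref{prelim} fixes the notation. In Section~\ref{vanishing} we compute
how eigenfunctions vanishing at given points react to a conformal deformation.
This gives the counterexample in Section~\ref{counter} and the asymptotic
lower bound in Section~\ref{lower}. Section~\ref{bubbles}rules out concentration of volume, and Section~\ref{upper} contains the
upper bound. The theorems are deduced in Section~\ref{final}.

\section{Conformal metrics and polynomials on the projective
space}\label{prelim}

Let us fix $k\geqslant2$ and put
$$
r=k-1,\qquad m=n+1,\qquad\lambda=2m,\qquad\gamma=\frac{n}{n-2}.
$$
We identify functions on $\RP^n$ with even functions on
$\mathbb{S}^n\subset\mathbb{R}^m.$ Gradients and the non-negative Laplacian
$\Delta$ refer to $g_0.$ Integrals and the norms $\|\cdot\|_s$ of $L^s$ refer
to its volume measure $dx,$ normalized to have mass $1.$ We write $\|\cdot\|$
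for $\|\cdot\|_2.$

A conformal metric is written as $g=\rho^{2/n}g_0,$ and we put
$\sigma=\rho^{1-2/n},$ so that $\rho=\sigma^\gamma.$ Consider the quadratic
form
$$
Q_\Lambda(w)=\int\sigma|\nabla w|^2-\Lambda\int\rho w^2.
$$
By the min-max principle, the following statements are equivalent:
$\lambda_k(g)\geqslant\Lambda;$ the form $Q_\Lambda$ has at most $k$ negative
directions; $Q_\Lambda\geqslant0$ on a closed subspace of codimension $k.$
Rescaling $g$ gives
\begin{equation}\label{rescale}
\Lambda_k(\RP^n)\geqslant\lambda_k(g)\left(\int\rho\right)^{2/n}.
\end{equation}

Let $\mathcal H_j$ be the space of spherical harmonics of even degree $j.$ The
eigenvalues on $\mathcal H_2$ and $\mathcal H_4$ are $\lambda$ and $4(m+2).$
Let $\mathcal S$ be the space of traceless symmetric $m\times m$ matrices
with the Hilbert-Schmidt norm. Then $\mathcal H_2$ consists of the functions
$f_A(x)=Ax\cdot x,$ $A\in\mathcal S,$ and
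\begin{equation}\label{derivatives}
\nabla f_A=2(Ax-f_Ax),\qquad\nabla^2f_A=2(A-f_AI)|_{T_x\mathbb{S}^n}.
\end{equation}

\begin{Lemma}\label{moments}
{\rm(i)} If $F$ is an even polynomial of degree $j$ and $s\geqslant2,$ then
$\|F\|_s\leqslant(s-1)^{j/2}\|F\|.$

{\rm(ii)} If $F\in\mathcal H_j$ is given by a traceless symmetric tensor
$\mathcal A,$ then
$$
\|F\|^2=\frac{j!\,|\mathcal A|^2}{m(m+2)\cdots(m+2j-2)}.
$$
\end{Lemma}

\noindent{\bf Proof.} Make $F$ homogeneous and let $\xi$ be a standard
Gaussian vector in $\mathbb{R}^m.$ The $L^s$ norm of $F(\xi)$ is $\|F\|_s$
times the $L^s$ norm of $|\xi|^j,$ and the latter increases with $s.$ Hence
(i) follows from the same inequality for Gaussian
polynomials~\cite[Theorem~5.10]{Janson}, and (ii) follows from Wick's
formula. $\Box$

The letter $C$ denotes constants depending only on $k.$ For a {\em function}
$F$ we write $F=O(\varepsilon)$ if $\|F\|_s\leqslant C_s\varepsilon$ for every
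finite $s,$ with $C_s$ independent of $n$ and of the metric. Such estimates
can be multiplied, by H\"older's inequality. Lemma~\ref{moments} gives
$x_l^2=O(1/m)$ and, for $A\in\mathcal S$ with $|A|=1,$
\begin{equation}\label{sizes}
f_A=O(1/m),\qquad|Ax|^2=O(1/m),\qquad\int e^{c_0m|f_A|}\leqslant2,
\end{equation}
where $c_0>0$ is an absolute constant.

\section{Eigenfunctions vanishing at given points}\label{vanishing}

Let $m\geqslant r+3,$ and let $e_1,\dots,e_r$ be the first $r$ coordinate
vectors. Put
$$
E=\{u\in\mathcal H_2\,|\,u(e_1)=\dots=u(e_r)=0\},
$$
and let $V$ be the closure of $\mathcal H_4\oplus\mathcal H_6\oplus\dots$ in
$H^1(\RP^n).$ Then $E\oplus V$ has codimension $k,$ and
\begin{equation}\label{Vgap}
\|\nabla v\|^2\geqslant4(m+2)\|v\|^2\quad\mbox{for }v\in V.
\end{equation}

\begin{Definition}
A normalized monomial is a function $u=\mathrm{const}\cdot x_ix_j,$ $i\ne j,$
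with $\|u\|=1.$ For $1\leqslant l\leqslant r$ we put $\iota_l=1$ if
$l\in\{i,j\},$ and $\iota_l=0$ otherwise.
\end{Definition}

Thus $u\in E,$ and $u$ has a zero of order $2-\iota_l$ at $e_l.$ Let $\Gamma$
be the group generated by the sign changes of $x_1,\dots,x_r$ and by the
orthogonal transformations of the remaining coordinates.

\begin{Lemma}\label{reduction}
Suppose that $\rho$ is $\Gamma$-invariant, that $Q_\Lambda$ is coercive on
$V,$ and that $Q_\Lambda(u+v)\geqslant0$ for all normalized monomials $u$ and
all $v\in V.$ Then $\lambda_k(g)\geqslant\Lambda.$
\end{Lemma}

\noindent{\bf Proof.} The space $E$ is the sum of the lines
$\mathbb{R}x_ix_j$ with $i<j\leqslant r,$ the spaces
$x_i\,\mathrm{span}(x_{r+1},\dots,x_m)$ with $i\leqslant r,$ and the space of
harmonic quadratic forms in $x_{r+1},\dots,x_m.$ These are pairwise
non-isomorphic irreducible $\Gamma$-modules, and each of them contains a
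normalized monomial. The function $u\mapsto\min_{v\in V}Q_\Lambda(u+v)$ is a
$\Gamma$-invariant quadratic form on $E.$ By Schur's lemma it is
non-negative. Hence $Q_\Lambda\geqslant0$ on $E\oplus V.$ $\Box$

The first variation of $Q_\lambda$ under $\sigma=1+\varepsilon p$ is the form
$$
B_p(w,w')=\int p\,(\nabla w\cdot\nabla w'-\gamma\lambda ww').
$$
Put $t_l=x_l^2.$ The zonal harmonics of degrees $2$ and $4$ with pole $e_l$
are $z_2(t_l)$ and $z_4(t_l),$ where
$$
z_2(t)=t-\frac1m,\qquad z_4(t)=t^2-\frac{6t}{m+4}+\frac{3}{(m+2)(m+4)}.
$$
Note that $(\gamma-1)\lambda=4m/(m-3),$ and put
$$
c_2=m+(\gamma-1)\lambda,\quad c_4=2(m+2)+(\gamma-1)\lambda,\quad
D=(m+2)(m+4)^2(m+6).
$$

\begin{Lemma}\label{variation}
Let $u$ be a normalized monomial. Then
\begin{align*}
B_{z_2(t_l)}(u,u)&=\frac{4c_2}{m(m+4)},&
B_{z_4(t_l)}(u,u)&=-\frac{24c_4}{D}&&\mbox{if }\iota_l=0,\\
B_{z_2(t_l)}(u,u)&=-\frac{(2m-4)c_2}{m(m+4)},&
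B_{z_4(t_l)}(u,u)&=\frac{24(m+1)c_4}{D}&&\mbox{if }\iota_l=1.
\end{align*}
If $p=\sum_{l=1}^rp_l(t_l)$ and $v\in V,$ then $B_p(u,v)=-\int Wuv,$ where
\begin{equation}\label{W}
W=\sum_{l=1}^r(2\iota_l-4t_l)\,p_l'(t_l)+(\gamma-1)\lambda p.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} We have $|\nabla u|^2-\lambda u^2=-\frac12\Delta(u^2).$
Therefore, if $\Delta p=\mu p,$ then
$$
B_p(u,u)=-\left(\frac\mu2+(\gamma-1)\lambda\right)\int pu^2.
$$
With respect to $u^2dx$ the variable $t_l$ has a beta distribution, and
\begin{equation}\label{beta}
\int t_l^ju^2=\prod_{i=0}^{j-1}\frac{1+2\iota_l+2i}{m+4+2i}.
\end{equation}
The four values follow by substitution. For the last statement, integrate by
parts and use $\nabla t_l\cdot\nabla u=(2\iota_l-4t_l)u.$ $\Box$

\section{A counterexample in dimensions $n\geqslant40$}\label{counter}

In this section $k=2$ and $t=x_1^2.$

\begin{Proposition}\label{explicit}
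Let $n\geqslant40,$ $\varepsilon=0.03,$ and
$$
p=z_4(t)+bz_2(t),\qquad b=\frac{12m(m+4)c_4}{c_2D}.
$$
Then the metric $g=(1+\varepsilon p)^{2/(n-2)}g_0$ satisfies
$$
\Vol(g)\geqslant\Vol(g_0),\qquad\lambda_2(g)\geqslant\lambda+0.6\,m^{-3}.
$$
\end{Proposition}

\noindent{\bf Proof.} We use $m\geqslant41$ throughout. In particular,
$\gamma<1.053$ and $(\gamma-1)\lambda<4.32.$ Since $c_4\leqslant2c_2,$ we
have $0<b\leqslant24/m^2.$ It follows that $p=t^2-\kappa_1t+\kappa_0$ with
$0<\kappa_0<3/m^2$ and $\kappa_0<\kappa_1<6/m.$ Hence, on $[0,1],$
\begin{equation}\label{pbounds}
|p|\leqslant1,\qquad|p|\leqslant t^2+9/m^2,\qquad|p'|\leqslant2t+6/m.
\end{equation}
As $\int p=0,$ Jensen's inequality gives
$\int\rho=\int(1+\varepsilon p)^\gamma\geqslant1.$

Let $u$ be a normalized monomial. By Lemma~\ref{variation} and the choice
of~$b,$
$$
B_p(u,u)=(1+2\iota_1)\frac{24c_4}{D},\qquad
\frac{24c_4}{D}\geqslant\frac{48}{(m+4)^2(m+6)}\geqslant\frac{34}{m^3}.
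$$
Formula~\eqref{beta} gives $\|tu\|\leqslant4/m$ and
$\|t^2u\|\leqslant31/m^2,$ so that $\|pu\|\leqslant40/m^2.$
Using~\eqref{W} and~\eqref{pbounds} we get
\begin{align*}
\|Wu\|&\leqslant344/m^2+176/m^2\leqslant13/m&&\mbox{if }\iota_1=0,\\
\|Wu\|&\leqslant28/m+176/m^2\leqslant33/m&&\mbox{if }\iota_1=1.
\end{align*}

Put $d=0.6\,m^{-3}$ and $\Lambda=\lambda+d.$ By Taylor's formula,
$$
\Lambda\rho\leqslant\lambda(1+\gamma\varepsilon p)+2.5\,\varepsilon^2p^2+1.1\,d.
$$
Let $v\in V.$ Using $\|p(u+v)\|^2\leqslant2\|pu\|^2+2\|v\|^2,$ we obtain
\begin{align*}
Q_\Lambda(u+v)\geqslant{}&\varepsilon B_p(u,u)-5\varepsilon^2\|pu\|^2-1.1\,d
-2\varepsilon\|Wu\|\,\|v\|\\
&+(1-\varepsilon)\|\nabla v\|^2
-\left(\lambda(1+\gamma\varepsilon)+5\varepsilon^2+1.1\,d\right)\|v\|^2.
\end{align*}
The second line is also a lower bound for $Q_\Lambda(v).$ By~\eqref{Vgap} it
is coercive and is at least $1.8\,m\|v\|^2.$ Minimizing over $\|v\|$ gives
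$$
Q_\Lambda(u+v)\geqslant\varepsilon B_p(u,u)-5\varepsilon^2\|pu\|^2-1.1\,d
-\frac{\varepsilon^2\|Wu\|^2}{1.8\,m}.
$$
After multiplication by $m^3$ the right-hand side is at least
\begin{align*}
1.02-0.0009\,(196+94)-0.66&>0&&\mbox{if }\iota_1=0,\\
3.06-0.0009\,(196+605)-0.66&>0&&\mbox{if }\iota_1=1.
\end{align*}
It remains to apply Lemma~\ref{reduction}. $\Box$

\section{The lower bound in large dimensions}\label{lower}

\begin{Proposition}\label{lowerbound}
Let $0<\varepsilon<1/2.$ For all sufficiently large $n,$
$$
\Lambda_k(\RP^n)\geqslant\lambda+(4-6\varepsilon)\,r\,m^{-2}.
$$
\end{Proposition}

\noindent{\bf Proof.} Put $b=\frac{10}3-\varepsilon$ and
$$
p=\sum_{l=1}^r\left(\frac m6\,z_4(t_l)+\frac bm\,z_2(t_l)\right),\qquad
h=p\prod_{l=1}^r\zeta(m^{3/4}t_l),
$$
where $\zeta$ is smooth, $0\leqslant\zeta\leqslant1,$ $\zeta=1$ on $[0,1]$ and
$\zeta=0$ on $[2,\infty).$ Then $\sup|h|\leqslant Cm^{-1/2},$ and both $p$ and
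$h$ are $O(1/m).$ Since $t_l=O(1/m),$ Markov's inequality shows that
$h-p=O(m^{-N})$ for every~$N.$

Take $\sigma=1+h$ and $\Lambda=\lambda+(4-5\varepsilon)rm^{-2}.$ Then
$\int\rho\geqslant(\int\sigma)^\gamma=1+O(m^{-N}).$ In view
of~\eqref{rescale}, it suffices to check the assumptions of
Lemma~\ref{reduction}. By~\eqref{Vgap},
\begin{equation}\label{coercive}
Q_\Lambda(v)\geqslant\left(\tfrac12-o(1)\right)\|\nabla v\|^2
\quad\mbox{for }v\in V.
\end{equation}

Let $u$ be a normalized monomial and $j=\sum_l\iota_l\in\{0,1,2\}.$ Note that
$u=O(1).$ We have $\lambda(\rho-1-\gamma h)=(2+o(1))h^2$ uniformly on $\RP^n.$
Therefore
\begin{equation}\label{diagonal}
Q_\Lambda(u)=B_p(u,u)-2\int p^2u^2-(\Lambda-\lambda)+o(m^{-2}).
\end{equation}
For $v\in V$ we have $\int uv=\int\nabla u\cdot\nabla v=0,$ so that the
bilinear form of $Q_\Lambda$ satisfies
$$
|Q_\Lambda(u,v)|\leqslant\left(\|Wu\|+O(m^{-2})\right)\|v\|
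+O(m^{-N})\|\nabla v\|.
$$
Together with~\eqref{Vgap} and~\eqref{coercive} this gives
\begin{equation}\label{schur}
Q_\Lambda(u+v)\geqslant Q_\Lambda(u)-(1+o(1))\frac{\|Wu\|^2}{2m}-O(m^{-3}).
\end{equation}

Put $y_l=\sqrt m\,x_l.$ Then
\begin{gather*}
p=\frac1{6m}\sum_{l=1}^r(y_l^4-6y_l^2+3)+O(m^{-2}),\\
W=\frac23\sum_{l=1}^r\iota_l(y_l^2-3)+O(m^{-1}).
\end{gather*}
With respect to $u^2dx$ the variables $y_1,\dots,y_r$ converge, with all their
joint moments, to independent variables with densities
$(2\pi)^{-1/2}y^{2\iota_l}e^{-y^2/2}.$

Suppose that $j=0.$ Then $\|Wu\|=O(1/m)$ and
$\int p^2u^2=(\frac23r+o(1))m^{-2}.$ Lemma~\ref{variation} gives
$B_p(u,u)=(r(4b-8)+o(1))m^{-2}.$ By~\eqref{diagonal} and~\eqref{schur},
$$
m^2Q_\Lambda(u+v)\geqslant r\left(4b-8-\tfrac43-4+5\varepsilon\right)-o(1)
=r\varepsilon-o(1).
$$

Suppose that $j\geqslant1.$ Then $\|Wu\|^2=\frac83j+o(1),$ and
Lemma~\ref{variation} gives $B_p(u,u)=j(8-2b)m^{-1}+O(m^{-2}).$ Hence
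$$
m\,Q_\Lambda(u+v)\geqslant j\left(8-2b-\tfrac43\right)-o(1)=2j\varepsilon-o(1).
$$
In both cases the bound is positive for large $n.$ $\Box$

\section{Bubbles carry almost no volume}\label{bubbles}

The first eigenvalue of $\mathbb{S}^n$ is less than half that of $\RP^n.$
This is why a part of $\RP^n$ that lifts to the sphere cannot carry much
volume.

\begin{Proposition}\label{noconcentration}
Let $\delta\in(0,1)$ and $K\in\mathbb{N},$ and let $n$ be sufficiently large
in terms of $k,$ $\delta$ and $K.$ If $\int\rho=1$ and
$\lambda_k(g)\geqslant2n,$ then every $A\in\mathcal S$ with $|A|=1$ satisfies
$$
\int_{\{|Ax|>\delta\}}\rho\leqslant n^{-K}.
$$
\end{Proposition}

Let us fix a unit vector $a\in\mathbb{R}^m,$ and identify
$\{x\cdot a\ne0\}\subset\RP^n$ with the open hemisphere $\{x\cdot a>0\}.$ Put
$M(\chi)=\int\chi^2\rho.$

\begin{Definition}
Let $L\geqslant1.$ A Lipschitz function $\chi:\RP^n\to[0,1]$ is called
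$L$-admissible if it vanishes on $\{x\cdot a=0\}$ and
$$
M(\chi)\geqslant n^{-L},\qquad
\int\sigma|\nabla\chi|^2\leqslant L\sqrt n\,M(\chi).
$$
\end{Definition}

\begin{Lemma}\label{splitting}
If $\lambda_k(g)\geqslant2n$ and $n$ is sufficiently large in terms of $k$ and
$L,$ then there is no $L$-admissible function.
\end{Lemma}

\noindent{\bf Proof.} Let $\chi$ be $L$-admissible and $M=M(\chi).$ By
Hersch's lemma~\cite{Hersch,LiYau} there is a conformal diffeomorphism $\Psi$
of $\mathbb{S}^n$ such that $\int\Psi\chi^2\rho=0,$ where $\Psi$ is restricted
to the hemisphere. Let $\varphi$ be its conformal factor, so that
$|d\Psi|^2=n\varphi^2.$ Since $\Vol(\mathbb{S}^n)=2\Vol(\RP^n),$ we have
$\int\chi^2\varphi^n\leqslant2.$ By H\"older's inequality, for large $n,$
\begin{equation}\label{holder}
\int\sigma\chi^2\varphi^2\leqslant2^{2/n}M^{1-2/n}\leqslant\tfrac54M.
\end{equation}

For $e\in\mathbb{R}^m$ put $\Psi_e=\Psi\cdot e.$ As $|\Psi|=1,$ the quadratic
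form $e\mapsto Q_{2n}(\chi\Psi_e)$ has trace
$$
\int\sigma\left(n\chi^2\varphi^2+|\nabla\chi|^2\right)-2nM\leqslant-\frac{nM}2.
$$
It has at most $k$ negative eigenvalues. Hence there is a unit vector $e$ with
$Q_{2n}(\chi\Psi_e)\leqslant-nM/(2k),$ and therefore
$$
\int|\Psi_e|\chi^2\rho\geqslant\int\Psi_e^2\chi^2\rho\geqslant\frac M{4k}.
$$
The positive and negative parts $\Psi_e^\pm$ have equal integrals against
$\chi^2\rho.$ By the Cauchy-Schwarz inequality and~\eqref{holder}, the
functions $\chi_\pm=\chi\Psi_e^\pm$ satisfy
$$
M(\chi_\pm)\geqslant\frac M{64k^2},\qquad
\int\sigma|\nabla\chi_\pm|^2\leqslant\left(2L\sqrt n+\tfrac52\right)M.
$$
Thus they are $L'$-admissible with $L'=64k^2(2L+3).$ They vanish wherever
$\chi$ does, and $\chi_+\chi_-=0.$

Let us keep $\chi_-$ and split $\chi_+$ in the same way. After $k$ steps we
have $k+1$ functions whose pairwise products vanish and which are
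$L''$-admissible for some $L''=L''(k,L).$ If $L''\sqrt n<2n,$ then $Q_{2n}$
is negative definite on their span. This contradicts
$\lambda_k(g)\geqslant2n.$ $\Box$

\noindent{\bf Proof} of Proposition~\ref{noconcentration}. At most
$4/\delta^2$ eigenvalues of $A$ exceed $\delta/2$ in absolute value. If
$|Ax|>\delta,$ then one of the corresponding orthonormal eigenvectors $a$
satisfies $|x\cdot a|>\delta^2/4.$ It is therefore enough to prove the
estimate, for all $\delta$ and $K,$ for the sets $\{|x\cdot a|>\delta\}.$

Suppose that it fails, and put
$$
M_j=\int_{\{|x\cdot a|>j\delta/(2K)\}}\rho,\qquad j=0,\dots,2K.
$$
Since $M_0\leqslant1$ and $M_{2K}>n^{-K},$ there is $j$ with
$M_j\leqslant\sqrt n\,M_{j+1}.$ Let $\chi$ be the function of $|x\cdot a|$ that
increases linearly from $0$ to $1$ between $j\delta/(2K)$ and
$(j+1)\delta/(2K)$ and is constant elsewhere. Then
$M(\chi)\geqslant M_{j+1}>n^{-K}$ and, for large $n,$
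$$
\int\sigma|\nabla\chi|^2\leqslant\frac{4K^2}{\delta^2}M_j^{1-2/n}
\leqslant\frac{8K^2}{\delta^2}\sqrt n\,M(\chi).
$$
This contradicts Lemma~\ref{splitting}. $\Box$

\section{Deformed Veronese maps and the upper bound}\label{upper}

The Veronese map $\Phi:\RP^n\to\mathcal S$ is given by
$$
\Phi(x)=c\,(xx^T-I/m),\qquad c^2=m/n.
$$
It satisfies $|\Phi|=1,$ $\langle\Phi,A\rangle=cf_A,$ and
$|d\Phi(\xi)|^2=2c^2|\xi|^2$ for tangent vectors~$\xi.$

Let $\Pi\subset\mathcal S$ be a subspace of dimension $r$ with an orthonormal
basis $A_1,\dots,A_r.$ Put $f_i=f_{A_i}$ and
$$
\alpha=\sum_if_i^2,\quad q=\sum_i|A_ix|^2,\quad
\theta=\frac\alpha{12}+\frac q{6m},\quad\eta=\nabla\theta,\quad
T=\frac{x+\eta}{|x+\eta|}.
$$
These objects depend continuously on $\Pi$ and do not depend on the basis. The
map $T:\mathbb{S}^n\to\mathbb{S}^n$ is smooth and odd, and
$0\leqslant\alpha\leqslant q\leqslant r.$ The coefficients in $\theta$ are
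chosen to minimize the final estimate. Let us also put
$$
Z=2\dv\eta+|\nabla\eta|^2-(n-1)|\eta|^2,\qquad u_i=f_i\circ T.
$$

We first collect some elementary estimates. Formulas~\eqref{derivatives} give
\begin{gather}
\Delta\alpha=4(m+2)\alpha-8q,\qquad\Delta q=2m(q-r/m),\label{laplacians}\\
\dv\eta=\frac q3-\frac{m+2}3\,\alpha+\frac r{3m},\label{divergence}\\
|\eta|\leqslant C\sqrt q\left(\sqrt\alpha+\frac1m\right),\quad
|\nabla\eta|\leqslant C\left(q+\sqrt\alpha+\sqrt m\,\alpha+\frac1m\right).
\label{etabounds}
\end{gather}
In particular, $|\eta|\leqslant C$ and $|Z|\leqslant C(1+m\alpha).$ Since
$|x+\eta|^2=1+|\eta|^2$ and
$|d(x+\eta)|^2=n+2\dv\eta+|\nabla\eta|^2+|\eta|^2,$ we have
\begin{equation}\label{dT}
|dT|^2-n\leqslant\frac Z{1+|\eta|^2}\leqslant Z+|\eta|^2|Z|.
\end{equation}
For $A\in\mathcal S$ with $|A|=1,$
\begin{equation}\label{composition}
f_A\circ T-f_A=\frac{2Ax\cdot\eta+A\eta\cdot\eta-f_A|\eta|^2}{1+|\eta|^2}.
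\end{equation}
This difference is at most $2|Ax||\eta|+2|\eta|^2$ in absolute value, and its
gradient is at most $C(|\eta|+(|Ax|+|\eta|)|\nabla\eta|).$ By~\eqref{sizes} we
conclude that
\begin{equation}\label{orders}
\begin{gathered}
\eta=O(m^{-3/2}),\qquad\nabla\eta=O(m^{-1}),\qquad Z=O(m^{-1}),\\
f_A\circ T-f_A=O(m^{-2}),\qquad\nabla(f_A\circ T-f_A)=O(m^{-3/2}).
\end{gathered}
\end{equation}

\begin{Lemma}\label{mainterm}
The function
$$
X_0=\frac Z2+\sum_i\left(\frac m2u_i^2-\frac14|\nabla u_i|^2\right)
$$
satisfies $X_0=O(1/m)$ and
$$
\int X_0+\frac12\int X_0^2\leqslant\frac r{m^2}+O(m^{-3}).
$$
\end{Lemma}

\noindent{\bf Proof.} By~\eqref{laplacians} we have $P=q-r/m\in\mathcal H_2$
and
$$
H=\alpha-\frac{4P}{m+4}-\frac{2r}{m(m+2)}\in\mathcal H_4.
$$
The tensor of $H$ is obtained from $\sum_iA_i\otimes A_i$ by symmetrizing and
removing the traces. Both operations are orthogonal projections, so
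Lemma~\ref{moments} gives
\begin{equation}\label{Hnorm}
\|H\|^2\leqslant24\,r\,m^{-4}.
\end{equation}
Using~\eqref{divergence}, \eqref{orders} and
$\sum_i|\nabla f_i|^2=4(q-\alpha),$ we find
$$
X_0=\frac{m+2}6\,\alpha-\frac23\,q+\frac r{3m}+O(m^{-2})
=\frac m6H+O(m^{-2}).
$$
Hence $X_0=O(1/m)$ and $\frac12\int X_0^2=\frac{m^2}{72}\|H\|^2+O(m^{-3}).$

The functions $u_i$ are even and $\int u_i=O(m^{-2}).$ The Poincar\'e
inequality on $\RP^n$ gives
$$
\int\left(\frac m2u_i^2-\frac14|\nabla u_i|^2\right)
\leqslant\frac m2\left(\int u_i\right)^2=O(m^{-3}).
$$
Finally, Bochner's formula gives
$\frac12\int Z=\frac12\int(\Delta\theta)^2-(n-1)\int|\nabla\theta|^2.$ Up to
an additive constant, $\theta=H/12+b'P$ with $|b'|\leqslant1/m.$ Therefore
$$
\frac12\int Z=\frac{(m+2)(m+6)}{36}\|H\|^2+4m\,b'^2\|P\|^2
=\frac{m^2}{36}\|H\|^2+O(m^{-3}).
$$
Since $\frac1{72}+\frac1{36}=\frac1{24},$ the claim follows
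from~\eqref{Hnorm}. $\Box$

\begin{Lemma}\label{choice}
Let $\phi_1,\dots,\phi_r$ be orthonormal eigenfunctions of $g$ for
$\lambda_1,\dots,\lambda_r,$ and let $\dim\mathcal S>r.$ Then $\Pi$ can be
chosen so that $\int(\Phi\circ T)\phi_j\rho\in\Pi$ for $j=1,\dots,r.$
\end{Lemma}

\noindent{\bf Proof.} The projections of these $r$ vectors to $\Pi^\perp$
define a continuous section of the bundle $(\Pi^\perp)^{\oplus r}$ over the
Grassmannian of $r$-planes in $\mathcal S.$ The rank of this bundle equals the
dimension of the base. The projections of $r$ fixed linearly independent
vectors define another section. It vanishes only at their span, and it does so
transversally. Hence the Euler number modulo $2$ is $1,$ and every section has
a zero. $\Box$

\begin{Proposition}\label{upperbound}
One has $\Lambda_k(\RP^n)\leqslant\lambda+4r\,n^{-2}+O(n^{-3}).$
\end{Proposition}

\noindent{\bf Proof.} Let $\int\rho=1.$ We may assume that $n$ is large and
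that $\lambda_k(g)\geqslant\lambda.$ Put
$$
\tau=\min\left(\frac{\lambda_k(g)}\lambda,\,1+\frac{2(r+1)}{n^3}\right),\qquad
s=\frac n2(\tau-1).
$$
It suffices to prove that $s\leqslant rn^{-2}+O(n^{-3}).$ Indeed, then
$\tau=\lambda_k(g)/\lambda$ for large $n,$ and the claim follows.

\smallskip
{\em Step 1. Test functions.} Let us choose $\Pi$ as in Lemma~\ref{choice},
and let $U$ be the projection of $\Phi\circ T$ to $\Pi^\perp.$ Write
$\int U\rho=\nu Y,$ where $0\leqslant\nu\leqslant1$ and $Y\in\Pi^\perp$ has
norm $1.$ The components of $U-\nu Y$ are orthogonal to
$1,\phi_1,\dots,\phi_r$ in $L^2(\rho\,dx).$ Hence
$$
\tau\int|U-\nu Y|^2\rho\leqslant\int J\sigma,\qquad
J=\frac{|dU|^2}\lambda=\frac{|dT|^2}n-\frac1{2n}\sum_i|\nabla u_i|^2.
$$
We have $|U-\nu Y|^2=1+\nu^2-c^2\sum_iu_i^2-2c\nu f_Y\circ T.$ Multiplying by
$n/2,$ we obtain
\begin{equation}\label{start}
s+\frac n2\nu^2\leqslant\int\left(\frac n2(J\sigma-\rho)+\omega\rho\right),
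\end{equation}
where
$$
\omega=\tau\left(\frac m2\sum_iu_i^2+nc\nu\,f_Y\circ T\right).
$$

\smallskip
{\em Step 2. Restriction to a good set.} Let $\delta\in(0,1)$ be a small
number, to be fixed in terms of $k$ only, and put
$G=\{q\leqslant\delta^2\}.$ The constants $C$ in this step do not depend on
$\delta.$ By Proposition~\ref{noconcentration}, for large $n$ the sets $G^c$
and $\{|Yx|>\delta\}$ have mass at most $n^{-6}$ with respect to $\rho\,dx.$
Everywhere on $\RP^n$ we have $0\leqslant J\leqslant C$ and
$|\omega|\leqslant Cm,$ and H\"older's inequality gives
$\int_{G^c}\sigma\leqslant n^{-5}.$ Thus $G^c$ contributes at most $Cn^{-4}$
to~\eqref{start}.

On $G$ we have $|\eta|\leqslant C\delta(\sqrt\alpha+1/m)\leqslant C\delta.$
By~\eqref{composition}, $|f_Y\circ T|\leqslant C\delta$ on
$G\cap\{|Yx|\leqslant\delta\}.$ As $\nu=c\int(f_Y\circ T)\rho,$ it follows that
$\nu\leqslant C\delta$ for large $n.$ On $G$ we also have
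$\alpha\leqslant\delta\sqrt\alpha$ and $|u_i|\leqslant C(\sqrt\alpha+1/m).$
Consequently,
\begin{equation}\label{pointwise}
|Z|+|\omega|\leqslant C+C\delta m\left(|f_Y|+\sum_i|f_i|\right)
\quad\mbox{on }G.
\end{equation}
In particular, $|\omega|\leqslant(n-2)/4$ on $G$ if $\delta$ is small and $n$
is large.

\smallskip
{\em Step 3. Elimination of the metric.} On $G$ put
$\kappa=1-2\omega/(n-2),$ so that $|\kappa-1|\leqslant\frac12.$ Young's
inequality gives
$$
\frac n2J\rho^{1-2/n}\leqslant\frac{n-2}2\kappa\rho+\kappa^{1-n/2}J^{n/2},
$$
that is,
$$
\frac n2(J\sigma-\rho)+\omega\rho\leqslant-\rho+\kappa^{1-n/2}J^{n/2}.
$$
Now $\kappa^{1-n/2}\leqslant\exp(\omega+4\omega^2/n)$ and
$J^{n/2}\leqslant\exp(\frac n2(J-1)).$ By~\eqref{dT} their product is at most
$e^X,$ where
$$
X=\frac Z2+\frac{|\eta|^2|Z|}2-\frac14\sum_i|\nabla u_i|^2
+\omega+\frac{4\omega^2}n.
$$
Therefore~\eqref{start} implies
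\begin{equation}\label{exponential}
s+\frac n2\nu^2\leqslant\int_Ge^X-1+O(n^{-4}).
\end{equation}

\smallskip
{\em Step 4. Expansion.} On $G$ the positive part $X_+$ is at most
$C(|Z|+|\omega|).$ By~\eqref{pointwise}, \eqref{sizes} and H\"older's
inequality, we can fix $\delta$ so small that $\int_Ge^{2X_+}\leqslant C.$
For every real $X,$
$$
e^X\leqslant1+X+\tfrac12X^2+X_+^3e^{X_+},\qquad1+X+\tfrac12X^2>0.
$$
It follows that
\begin{equation}\label{taylor}
\int_Ge^X-1\leqslant\int X+\frac12\int X^2+C\|X\|_6^3.
\end{equation}
By~\eqref{sizes} and~\eqref{orders} we have $\omega=O(m^{-1}+\nu),$ and
$$
X=X_0+X_1+O(m^{-3}+\nu^2/m),\qquad X_1=\tau nc\nu\,f_Y\circ T.
$$
Here $X_1=O(\nu),$ and $\int X_1=O(\nu/m)$ because $\int f_Y=0.$
Combining~\eqref{exponential} and~\eqref{taylor} with Lemma~\ref{mainterm},
we get
$$
s+\frac n2\nu^2\leqslant\frac r{m^2}+C\left(\frac1{m^3}+\frac\nu m+\nu^2\right).
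$$
For large $n$ one has $C(\nu/m+\nu^2)\leqslant\frac n2\nu^2+O(m^{-3}).$ Hence
$s\leqslant rn^{-2}+O(n^{-3}).$~$\Box$

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{final}

\noindent{\bf Proof} of Theorem~\ref{main1}. Let $n\geqslant40.$ By
Proposition~\ref{explicit} and inequality~\eqref{rescale},
$$
\left(\frac{\Lambda_2(\RP^n)}\lambda\right)^{n/2}
\geqslant\left(1+\frac{0.3}{m^4}\right)^{n/2}\geqslant1+\frac{0.15\,n}{m^4}.
$$
On the other hand,
$$
\left(\frac{\beta_2(n)}\lambda\right)^{n/2}
=1+2\left(\frac n{2n+2}\right)^{n/2}<1+2^{1-n/2}.
$$
For $n=40$ we have $0.15\,n/m^4=6/41^4>2\cdot10^{-6}>2^{-19}.$ When $n$
increases by one, $n/m^4$ is multiplied by at least
$(41/42)^4>2^{-1/2}.$ Hence $0.15\,n/m^4>2^{1-n/2}$ for all $n\geqslant40,$
and $\Lambda_2(\RP^n)>\beta_2(n).$ The statement for $k>2$ follows
from~\eqref{gap} by induction. $\Box$

\smallskip
\noindent{\bf Proof} of Theorem~\ref{main2}. Recall that $\lambda=2n+2$ and
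$r=k-1.$ Propositions~\ref{lowerbound} and~\ref{upperbound} show that, for
every $\varepsilon\in(0,1/2)$ and all sufficiently large $n,$
$$
\frac{(4-6\varepsilon)(k-1)}{(n+1)^2}\leqslant\Lambda_k(\RP^n)-(2n+2)
\leqslant\frac{4(k-1)}{n^2}+\frac C{n^3}.
$$
Since $\varepsilon$ is arbitrary, the theorem follows. $\Box$

\end{document}
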